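\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\iD}{\mathrm i}

\title{A short proof of the dispersive estimates for nonhomogeneous radial phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Melinand's $L^1\to L^\infty$ estimates for the propagators $e^{\iD\frac t\delta g(\delta|D|)}$ in dimensions one and two. All the endpoint bounds come from one consequence of the monotonicity of $g'$, and van der Corput's lemma is the only result quoted. The two-sided bounds on $g'$ are no longer needed, and a previously excluded exponent is covered.
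\end{abstract}

\maketitle

\section{Introduction}

This note concerns the time decay of solutions to
\begin{equation}\label{eq}
\partial_t u=\pm\frac{\iD}{\delta}\,g(\delta|D|)u,\qquad t\in\R,\quad x\in\R^n,\quad n\in\{1,2\},
\end{equation}
with a parameter $\delta>0$. The standing hypothesis is

\medskip
(H0)\quad $g\in\cC^2((0,\infty);\R)$.
\medskip

\noindent An $L^1\to L^\infty$ estimate for \eqref{eq} amounts to a bound, uniform in $x$, on
\begin{equation}\label{kernel}
\int_{\R^n}e^{\iD x\cdot\xi}e^{\iD\frac t\delta g(\delta|\xi|)}\chi(\delta|\xi|)\,|\xi|^s\,d\xi .
\end{equation}
Here $\chi$ selects an interval $J$ of frequencies and $s$ counts the derivatives gained or lost.

Such integrals were estimated by Kenig, Ponce and Vega \cite{KPV} for $n=1$, and in higher dimension by Gustafson, Nakanishi and Tsai \cite{GNT}, Guo, Peng and Wang \cite{GPW}, and Cho, Ozawa and Xia \cite{COX}. Melinand \cite{M} treated phases of limited regularity with $|g''(y)|\gtrsim y^\alpha$ on $J$, including weakly dispersive ones, and kept track of $\delta$. The main result of \cite{M} is the family of $L^1\to L^\infty$ estimates in its Subsections 2.3 and 2.4. The Strichartz estimates there are deduced from these by duality. The local smoothing estimates are independent of them and are not discussed here. We have three aims: (i) to prove the whole family under the same or weaker hypotheses, (ii) to obtain all its endpoint cases from one argument, and (iii) to see which of the additional endpoint hypotheses are needed.

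For (i), the main statements are Theorem \ref{th1} when $n=1$ and Theorem \ref{th2} when $n=2$. They cover the low and the high frequencies together. Proposition \ref{mid} contains the easier bounds of wave type and those at intermediate frequencies. The remarks after the statements give the correspondence with \cite{M}.

Point (ii) is where the simplification lies. At an endpoint, the supremum bounds for the dyadic pieces of \eqref{kernel} cannot be summed, and one must show that few pieces are stationary. In \cite{M} this occurs four times, in Lemmas 2.6(2), 2.12, 2.15(2) and 2.17(2), each with its own case analysis. As in \cite{GPW}, the stationary pieces are located by comparing $|x/t|$ with the size of the group velocity. This requires two-sided bounds on $g'-\ell$ for a suitable constant $\ell$, and it fails for $\alpha=-1$. We do not locate them. If $y_*$ is the point where the monotone function $tg'+z$ changes sign, one integration of $g''$ gives
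\begin{equation}\label{key}
|tg'(y)+z|\gtrsim |t|\,y^{\alpha+1}\qquad\text{for all } y\in J\setminus[\tfrac12y_*,2y_*].
\end{equation}
So at most five pieces are stationary, whatever $t$, $z$ and $\alpha$ are. Lemma \ref{count} records this in a form that involves no amplitude, and Lemma \ref{descent} lets dimension two use it unchanged. Only geometric series remain after that.

As for (iii), the two-sided bounds on $g'-\ell$ and the restriction $\alpha\ne-1$ disappear. A condition on $g'''$ remains in one case, where \cite{M} also has one. Subsection \ref{ss:counter} shows that it cannot simply be dropped. Section \ref{s:ex} also treats the linearized water wave equations and a logarithmic phase.

The ingredients are classical. Using the monotonicity of $g'$ around the stationary point goes back to the proof of van der Corput's lemma, and it appears in \cite{KPV,GNT}. The reduction to one variable through a Bessel function, with separate treatment of small and large $|x|$, follows \cite{GPW,M}. Suprema of truncated oscillatory integrals occur in the proofs of \cite[Lemmas 2.12 and 2.17]{M}. Our contribution is to prove the summation once for these suprema, from \eqref{key} alone, and to reduce every endpoint estimate to it.

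\subsection*{Notations}
\begin{itemize}
\item $J\subset(0,\infty)$ is an interval, $\lambda,\Lambda>0$, and $\alpha,\beta,s\in\R$.
\item $A\lesssim B$ means $A\le CB$. The constant $C$ may depend on the data in the hypotheses, but never on $t\ne0$, $\delta>0$, $k\in\Z$ or the space variables $x,z$.
\item $Q\ge0$ is a smooth function supported in $[\frac12,2]$ with $\sum_{k\in\Z}Q(2^{-k}y)=1$ for $y>0$.
\end{itemize}

\section{Dispersive estimates}

\subsection{Dyadic decomposition}
Put $K_k=[\frac12,2]\cap2^{-k}J$. Fix a bounded sequence $(P_k)_{k\in\Z}$ in $\cC^2(\R)$ such that $P_k$ vanishes outside $K_k$, and define
\[
I_k(t,x)=\int e^{\iD x\cdot\xi}e^{\iD\frac t\delta g(\delta|\xi|)}P_k(2^{-k}\delta|\xi|)\,|\xi|^s\,d\xi .
\]
The integral is over $(0,\infty)$ if $n=1$ and over $\R^2$ if $n=2$. Two choices of $P_k$ matter.
\begin{itemize}
\item Let $P_k$ be a fixed smooth function supported in $[\frac12,2]$ when $[2^{k-1},2^{k+1}]\subset J$, and $0$ otherwise. This gives the integrals $I^s_{t,x,k}$, $k\in\Z_J$, of \cite{M}.
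\item Let $P_k(r)=Q(r)\chi(2^kr)$, where $\chi\in\cC^2(0,\infty)$ vanishes outside $J$ and $\chi$, $y\chi'$, $y^2\chi''$ are bounded. Then \eqref{kernel} is the sum of the series $\sum_kI_k(t,x)$, to which one adds $\sum_kI_k(t,-x)$ if $n=1$.
\end{itemize}
Thus every bound on $\sum_k|I_k|$ is also a bound on the corresponding kernel.

The substitution $\xi\mapsto\xi/\delta$ shows that
\begin{equation}\label{scaling}
I_k(t,x)=\delta^{-s-n}\,I_k(t/\delta,x/\delta)\big|_{\delta=1}.
\end{equation}
A bound $|t|^{-\sigma}$ for $\delta=1$ therefore becomes $\delta^{\sigma-s-n}|t|^{-\sigma}$, and \emph{we take $\delta=1$ in all proofs}. With $\phi_k(r)=tg(2^kr)$ and $f_k(r)=P_k(r)r^s$ we then have
\begin{equation}\label{block}
I_k(t,x)=2^{(s+n)k}\int e^{\iD(\phi_k(|\xi|)+2^kx\cdot\xi)}f_k(|\xi|)\,d\xi ,
\end{equation}
and $(f_k)$ is bounded in $\cC^2$. We write
\[
a_k=|t|\,2^{(\alpha+2)k},\qquad b_k=|t|\,2^{(\beta+1)k}.
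\]

\subsection{Tools}
For a real function $\phi$ on a bounded interval $K$, let
\[
M(\phi,K)=\sup_{K'}\Big|\int_{K'}e^{\iD\phi(r)}dr\Big|,
\]
where $K'$ runs over the subintervals of $K$. Clearly $M(\phi,K)\le|K|$, and an integration by parts gives
\begin{equation}\label{abel}
\Big|\int_Ke^{\iD\phi}f\,dr\Big|\le M(\phi,K)\Big(\sup_K|f|+\int_K|f'|\,dr\Big).
\end{equation}

\begin{lemma}[Van der Corput, {\cite[Chapter VIII, \S1.2]{S}}]\label{vdc}
Let $p\ge1$, and let $\phi\in\cC^p(K)$ be real with $|\phi^{(p)}|\ge A>0$. If $p=1$, suppose also that $\phi'$ is monotone. Then $M(\phi,K)\le c_pA^{-1/p}$.
\end{lemma}

The usual statement is for smooth $\phi$, and the one above follows by mollification.

Finally, if $c_k=|t|2^{\gamma k}$ with $\gamma\neq0$, then
\begin{equation}\label{geom}
\sum_{k\in\Z}\frac{c_k^\sigma}{(1+c_k)^m}\le\sum_{c_k\le1}c_k^\sigma+\sum_{c_k>1}c_k^{\sigma-m}\lesssim1\qquad\text{for }0<\sigma<m .
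\end{equation}

\subsection{The 1d case}
For $z\in\R$ set $M_k(z)=M(\phi_k(r)+2^kzr,\,K_k)$, with $M_k(z)=0$ if $K_k$ is empty.

\begin{lemma}\label{count}
Suppose that (H0) holds and $|g''(y)|\ge\lambda y^\alpha$ on $J$. Then
\begin{equation}\label{one}
M_k(z)\lesssim(1+a_k)^{-1/2}.
\end{equation}
If $\alpha\ne-2$ and $0<\theta\le\frac12$, then moreover
\begin{equation}\label{sum}
\sum_{k\in\Z}a_k^\theta\,M_k(z)\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $|\phi_k''|\gtrsim a_k$ on $K_k$ and $|K_k|\le2$, Lemma \ref{vdc} gives \eqref{one}.

Let $\psi(y)=tg(y)+zy$. Changing the sign of $\psi$ if necessary, we have $\psi''(y)\ge\lambda|t|y^\alpha$ on $J$. Hence there is $y_*\in[\inf J,\sup J]\subset[0,\infty]$ such that, on $J$, $\psi'$ is negative to the left of $y_*$ and positive to the right. Let $y\in J$. If $y>2y_*$, then $y/2\in J$ and $\psi'(y/2)>0$. If $y<y_*/2$, then $2y\in J$ and $\psi'(2y)<0$. In these two situations we get respectively
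\[
\psi'(y)\ge\int_{y/2}^y\psi''\gtrsim|t|y^{\alpha+1},\qquad
-\psi'(y)\ge\int_y^{2y}\psi''\gtrsim|t|y^{\alpha+1},
\]
which is \eqref{key}.

At most five of the intervals $[2^{k-1},2^{k+1}]$ meet $[\frac12y_*,2y_*]$. By \eqref{one}, each of them contributes $O(1)$ to \eqref{sum}. For every other $k$, the derivative of $r\mapsto\psi(2^kr)$ is monotone and has modulus $\gtrsim a_k$ on $K_k$. So $M_k(z)\lesssim(1+a_k)^{-1}$ by Lemma \ref{vdc}, and \eqref{geom} bounds the sum of these terms.
\end{proof}

\begin{theorem}\label{th1}
Let $n=1$. Suppose that (H0) holds and $|g''(y)|\ge\lambda y^\alpha$ on $J$, with $\alpha\neq-2$. Let $s+1=\sigma(\alpha+2)$.
\begin{enumerate}
\item If $0<\sigma<\frac12$, then $\displaystyle\sum_{k}\sup_{x}|I_k(t,x)|\lesssim\delta^{\sigma-s-1}|t|^{-\sigma}$.
\item If $\sigma=\frac12$, that is $s=\frac\alpha2$, then $\displaystyle\sup_{x}\sum_{k}|I_k(t,x)|\lesssim\delta^{-\frac{\alpha+1}2}|t|^{-\frac12}$.
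\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Lemma 2.6]{M}, without the hypotheses $\alpha\ne-1$ and $\lambda y^{\alpha+1}\le|g'-\ell|\le\Lambda y^{\alpha+1}$ made there for item (2). Lemmas 2.3 and 2.5 of \cite{M} are direct instances of Lemma \ref{vdc}, \eqref{abel} and \eqref{one}.
\end{remark}

\begin{proof}
By \eqref{block} and \eqref{abel},
\[
|I_k(t,x)|\lesssim2^{(s+1)k}M_k(x)=|t|^{-\sigma}a_k^\sigma M_k(x).
\]
Item (1) follows from \eqref{one} and \eqref{geom}, and item (2) from \eqref{sum}.
\end{proof}

\subsection{The 2d case}
The next lemma is the only place where the geometry of the plane enters.

\begin{lemma}\label{descent}
Let $K\subset(0,R]$ be an interval. Let $\phi\in\cC^2(K)$ be real, with $\phi'$ monotone and $|\phi'|\ge b\ge0$, and let $f\in\cC^1(K)$ satisfy $|f|+|f'|\le1$. Then, for all $x\in\R^2$,
\begin{equation}\label{desc}
\Big|\int_{|\xi|\in K}e^{\iD(\phi(|\xi|)+x\cdot\xi)}f(|\xi|)\,d\xi\Big|
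\le C\,\frac{\max_\pm M(\phi(r)\pm|x|r,K)}{\sqrt{1+b}}+\frac{C}{(1+b)^m}
\end{equation}
with $m=1$ and $C=C(R)$.

Suppose in addition that $\phi\in\cC^3(K)$ with $|\phi''|+|\phi'''|\le\Lambda|\phi'|$, and that $f$, extended by zero, is $\cC^2$ on $\R$ with $|f''|\le1$. Then \eqref{desc} holds with $m=2$ and $C=C(R,\Lambda)$.
\end{lemma}

\begin{proof}
The left side is at most $\pi R^2$, so we may suppose $b\ge1$. With $\rho=|x|$ and $q(r)=rf(r)$, the integral equals
\[
\int_0^{2\pi}\!\!\int_Ke^{\iD\psi(r)}q(r)\,dr\,d\omega,\qquad\psi(r)=\phi(r)+\rho r\cos\omega .
\]

\medskip
\noindent$\bullet$ Case 1: $\rho\le b/2$. We integrate in $r$ first. The function $\psi'$ is monotone and $|\psi'|\ge\frac12|\phi'|\ge\frac b2$, so the inner integral is $O(b^{-1})$ by Lemma \ref{vdc} and \eqref{abel}. Under the additional hypotheses, $1/\psi'$ and its first two derivatives are $O(b^{-1})$. Two integrations by parts, without boundary terms, then give
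\[
\int_Ke^{\iD\psi}q\,dr=-\int_Ke^{\iD\psi}\Big(\frac1{\psi'}\Big(\frac q{\psi'}\Big)'\Big)'dr=O(b^{-2}).
\]

\medskip
\noindent$\bullet$ Case 2: $\rho>b/2$. We integrate in $\omega$ first. For $u>0$, the substitution $\omega\mapsto\omega+\pi$ shows that
\[
\int_0^{2\pi}e^{\iD u\cos\omega}d\omega=e^{\iD u}h(u)+e^{-\iD u}\,\overline{h(u)},\qquad
h(u):=\frac12\int_0^{2\pi}(1+\cos\omega)\,e^{\iD u(\cos\omega-1)}d\omega .
\]
Differentiating $h$ and integrating by parts, we find
\[
uh'(u)=\frac12\int_0^{2\pi}\sin\omega\;\partial_\omega e^{\iD u(\cos\omega-1)}d\omega=-\frac12\int_0^{2\pi}\cos\omega\;e^{\iD u(\cos\omega-1)}d\omega .
\]
On each interval $[j\frac\pi4,(j+1)\frac\pi4]$ the sine is monotone, and one of $|\sin|$, $|\cos|$ is at least $2^{-1/2}$ throughout. Lemma \ref{vdc} and \eqref{abel} thus give $|h(u)|+u|h'(u)|\lesssim u^{-1/2}$. Consequently the amplitude $F(r)=rf(r)h(\rho r)$ satisfies $|F|\lesssim(r/\rho)^{1/2}$ and $|F'|\lesssim(\rho r)^{-1/2}$, so that
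\[
\sup_K|F|+\int_K|F'|\,dr\lesssim\rho^{-1/2}\lesssim b^{-1/2}.
\]
The same holds with $\overline h$ in place of $h$. It remains to apply \eqref{abel} to the phases $\phi(r)\pm\rho r$.
\end{proof}

\begin{theorem}\label{th2}
Let $n=2$. Suppose that (H0) holds, that $|g''(y)|\ge\lambda y^\alpha$ and $|g'(y)|\ge\lambda y^\beta$ on $J$, and that $y^{\alpha+1-\beta}$ is bounded on $J$.
\begin{enumerate}
\item If $0<\sigma<1$ and $s+2=\sigma\,\frac{\alpha+\beta+3}2\neq0$, then
\[
\sum_{k}\sup_{x}|I_k(t,x)|\lesssim\delta^{\sigma-s-2}|t|^{-\sigma}.
\]
\item Let $\alpha\neq-2$, $0<\theta\le\frac12$, $\sigma=\frac12+\theta$ and $s+2=\frac{\beta+1}2+\theta(\alpha+2)$. In the single case $(\beta,\sigma)=(\alpha+1,1)$, suppose also

\medskip
{\rm(H1)}\quad $g\in\cC^3(J)$ and $y|g''(y)|+y^2|g'''(y)|\le\Lambda|g'(y)|$ on $J$.
\medskip

\noindent Then
\[
\sup_{x}\sum_{k}|I_k(t,x)|\lesssim\delta^{\sigma-s-2}|t|^{-\sigma}.
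\]
\end{enumerate}
\end{theorem}

\begin{remark}
The estimates of \cite{M} are the following special cases.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|l|}
\hline
In \cite{M} & $J$ & $\beta$ & Item & Parameters\\ \hline
Lemma 2.12 & $(0,y_0]$ & $0$ & (2) & $\alpha\ge1$, $s=0$, $\theta=\frac3{2(\alpha+2)}$\\
Lemma 2.15(1) & any & $\alpha+1$ & (1) & $\sigma=\frac{s+2}{\alpha+2}$\\
Lemma 2.15(2) & any & $\alpha+1$ & (2) & $s=\alpha$, $\theta=\frac12$\\
Lemma 2.17(1) & $[y_1,\infty)$ & $0$ & (1) & $\alpha<-1$, $\sigma=\frac{2(s+2)}{\alpha+3}$\\
Lemma 2.17(2) & $[y_1,\infty)$ & $0$ & (2) & $\alpha<-1$, $s=\frac{\alpha-1}2$, $\theta=\frac12$\\
Lemma 2.19(3) & $[y_1,\infty)$ & $\alpha+1$ & (1) & $s=\frac\alpha2-1$, $\sigma=\frac12$\\
Lemma 2.19(4) & $[y_1,\infty)$ & $0$ & (1) & $\alpha<-1$, $s=\frac{\alpha-5}4$, $\sigma=\frac12$\\ \hline
\end{tabular}
\end{center}
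Only the third line requires (H1), which follows from the hypotheses made there in \cite{M}. The bound on a single piece, \cite[Lemma 2.14]{M}, is contained in \eqref{master} and \eqref{one}. Neither of these uses the boundedness of $y^{\alpha+1-\beta}$.
\end{remark}

\begin{proof}
On $K_k$ the function $\phi_k'$ is monotone and $|\phi_k'|\gtrsim b_k$. Under (H1) we also have $|\phi_k''|+|\phi_k'''|\le4\Lambda|\phi_k'|$. Lemma \ref{descent}, applied to \eqref{block}, gives
\begin{equation}\label{master}
|I_k(t,x)|\lesssim2^{(s+2)k}\Big(\frac{\max_\pm M_k(\pm|x|)}{\sqrt{1+b_k}}+\frac1{(1+b_k)^m}\Big),
\end{equation}
with $m=1$ in general and $m=2$ under (H1). Only the indices $k$ with $K_k\ne\emptyset$ matter, and for these $a_k/b_k=2^{(\alpha+1-\beta)k}\lesssim1$.

For item (1), let $c_k=\sqrt{a_kb_k}=|t|2^{(\alpha+\beta+3)k/2}$. Then $c_k\lesssim b_k$ and $(1+a_k)(1+b_k)\ge(1+c_k)^2$. So \eqref{master} and \eqref{one} give
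\[
|I_k(t,x)|\lesssim\frac{2^{(s+2)k}}{1+c_k}=|t|^{-\sigma}\frac{c_k^\sigma}{1+c_k},
\]
and we sum by \eqref{geom}.

For item (2), we have $2^{(s+2)k}=|t|^{-\sigma}b_k^{1/2}a_k^\theta$, and \eqref{master} yields
\[
|t|^\sigma|I_k(t,x)|\lesssim\sum_\pm a_k^\theta M_k(\pm|x|)+\Big(\frac{a_k}{b_k}\Big)^\theta\frac{b_k^\sigma}{(1+b_k)^m}.
\]
The first term is summed by \eqref{sum}. If $\beta\ne\alpha+1$, the second is at most $(a_k/b_k)^\theta$. These numbers are bounded and belong to a geometric progression of ratio different from $1$, so their sum is bounded. If $\beta=\alpha+1$, then $a_k=b_k$ and $\sigma<m$, so \eqref{geom} applies.
\end{proof}

\subsection{Wave-type bounds and intermediate frequencies}
The remaining estimates need no summation. We say that $g$ is \emph{of type $(j,l)$ on $J$} if $J$ is a finite union of intervals on each of which, for some $p\in\{j,\dots,l\}$, $g$ is $\cC^p$ and $\inf|g^{(p)}|>0$. By compactness, this holds when $J$ is bounded, $g\in\cC^l(\overline J)$, and $g^{(j)},\dots,g^{(l)}$ have no common zero in $\overline J$.

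\begin{proposition}\label{mid}
Suppose that (H0) holds and $J$ is bounded. Let $l\ge2$, and let $\chi\in\cC^1(J)$ be bounded together with $\chi'$. Then
\[
\sup_x\Big|\int_{\delta|\xi|\in J}e^{\iD x\cdot\xi}e^{\iD\frac t\delta g(\delta|\xi|)}\chi(\delta|\xi|)\,d\xi\Big|\lesssim\delta^{\sigma-n}|t|^{-\sigma}
\]
in each of the following cases:
\begin{enumerate}
\item $\sigma=\frac1l$, and $g$ is of type $(2,l)$;
\item $n=2$, $\sigma=\frac12+\frac1l$, $g$ is of type $(2,l)$, and $|g'|\ge\lambda$ on $J$;
\item $n=2$, $\sigma=\frac1l$, $g$ is of type $(1,l)$, and $g''$ has finitely many zeros in $J$.
\end{enumerate}
Moreover, if $n=2$, $|g'|\ge\lambda$ on $J$, and $g''$ has finitely many zeros in $J$, then
\begin{equation}\label{wave}
\sup_x|I_k(t,x)|\lesssim(2^k/\delta)^{s+2-\sigma}|t|^{-\sigma}\qquad\text{for }0\le\sigma\le\tfrac12 .
\end{equation}
\end{proposition}

\begin{remark}
Item (1) gives Lemma 2.9 and Remark 2.11 of \cite{M}, and item (3) gives Lemmas 2.19(2) and 2.21(2). In these lemmas $J$ is compact in $(0,\infty)$, so the weight $|\xi|^s$ can be absorbed in $\chi$. Item (2) gives Lemma 2.10. When $J$ reaches the origin, we read the regularity assumed in that lemma as holding up to $0$, since its proof also relies on a finite splitting of $J$. The bound \eqref{wave} gives Lemmas 2.19(1) and 2.21(1).

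We have corrected three misprints. In Lemmas 2.9 and 2.19(4), the power of $\delta$ must be $\sigma-s-n$, the only one compatible with \eqref{scaling}. In Lemma 2.21(1), the condition on $k$ should read $2^k\le\frac12y_0$.
\end{remark}

\begin{proof}
For (1)--(3) we may suppose $|t|\ge1$, because the integral is bounded. It suffices to treat one interval $K$ on which $|g^{(p)}|\gtrsim1$.

If $p\ge2$, Lemma \ref{vdc} gives $M(tg(r)+zr,K)\lesssim|t|^{-1/l}$ for all $z$. With \eqref{abel}, used for each fixed polar angle when $n=2$, this proves (1). It also proves (3) on such intervals. In case (2), $g''$ has at most $p-2$ zeros in $K$ by Rolle's theorem. We cut $K$ at these zeros and apply Lemma \ref{descent} with $b\gtrsim|t|$, which gives the bound $|t|^{-1/2-1/l}+|t|^{-1}\lesssim|t|^{-1/2-1/l}$.

If $p=1$, we cut $K$ at the zeros of $g''$ and use Lemma \ref{descent} with the trivial bound $M\le|K|$. This gives $|t|^{-1/2}$ and completes (3). The same argument applied to \eqref{block} gives $|I_k|\lesssim2^{(s+2)k}(1+2^k|t|)^{-1/2}$, which implies \eqref{wave}.
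\end{proof}

\section{Examples}\label{s:ex}

\subsection{Linearized water waves}
Let $g(y)=\sqrt{y\,v(y)}$ with $v=\tanh$, and let $\delta=\sqrt\mu$, where $\mu$ is the shallowness parameter. Then $g'>0$ and
\[
\frac{g''}g=\frac{v''}{2v}-\frac14\Big(\frac1y-\frac{v'}v\Big)^2<0 .
\]
Near $0$, $g$ is analytic with $g(y)=y-\frac16y^3+\cdots$. At infinity, $g(y)-\sqrt y$ decays exponentially with all its derivatives. The hypotheses of Theorems \ref{th1} and \ref{th2} therefore hold with $(\alpha,\beta)=(1,0)$ on any interval $(0,y_0]$. They hold with $(\alpha,\beta)=(-\frac32,-\frac12)$, together with (H1), on any interval $[y_1,\infty)$.

Let $\chi$ be smooth, compactly supported and equal to $1$ near $0$. Write $u_{\rm lo}=\chi(\delta|D|)u_0$ and $u_{\rm hi}=u_0-u_{\rm lo}$. We apply the theorems with cut-offs equal to $1$ on the supports of $\chi$ and $1-\chi$, taking $s=0$ and $s=-\frac{3n}4$ respectively. This recovers the following bounds of \cite[Subsection 3.4]{M}:
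\begin{align*}
\big\|e^{\iD\frac t\delta g(\delta|D|)}u_0\big\|_{L^\infty}&\lesssim\frac{\|u_{\rm lo}\|_{L^1}}{(\mu|t|)^{1/3}}+\frac{\mu^{1/8}}{|t|^{1/2}}\big\||D|^{3/4}u_{\rm hi}\big\|_{L^1}&&(n=1),\\
\big\|e^{\iD\frac t\delta g(\delta|D|)}u_0\big\|_{L^\infty}&\lesssim\frac{\|u_{\rm lo}\|_{L^1}}{\sqrt\mu\,|t|}+\frac{\mu^{1/4}}{|t|}\big\||D|^{3/2}u_{\rm hi}\big\|_{L^1}&&(n=2).
\end{align*}

\subsection{A logarithmic phase}
Let $n=1$ and $g(y)=y\ln y$. Up to a constant factor, this is the dispersion relation of surface quasi-geostrophic fronts \cite{HS}. Here $g''(y)=1/y$, so $\alpha=-1$, the case left aside in \cite[Remark 2.8]{M}. Theorem \ref{th1}(2), with $J=(0,\infty)$ and applied to each half-line of frequencies, gives
\[
\big\|e^{t\ln|D|\,\partial_x}u_0\big\|_{L^\infty}\lesssim|t|^{-1/2}\big\||D|^{1/2}u_0\big\|_{L^1}.
\]

\subsection{A phase that fails (H1)}\label{ss:counter}
Let $n=2$, $u=y^2/2$, $S(u)=\frac{\sin u}u$ and $g(y)=u+\varepsilon S(u)$. Then
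\[
g'(y)=y\big(1+\varepsilon S'(u)\big),\qquad g''(y)=1+\varepsilon\big(S'(u)+2uS''(u)\big).
\]
Since $S'$ and $uS''$ are bounded, both $g'(y)/y$ and $g''(y)$ lie in $[\frac12,2]$ for small $\varepsilon>0$. Every hypothesis of Theorem \ref{th2}(2) except (H1) thus holds with $J=(0,\infty)$, $\alpha=s=0$ and $\beta=\sigma=1$. Take $\delta=1$ and $P_k=Q$. Then
\[
I_k(1,0)=2\pi\int_0^\infty\Big(e^{\iD u}+\frac{\varepsilon}{2u}\big(e^{2\iD u}-1\big)+O(u^{-2})\Big)Q\big(2^{-k}\sqrt{2u}\big)\,du .
\]
As $k\to+\infty$, the remainder contributes $O(4^{-k})$. So do the two oscillating terms, after integrating by parts twice. Hence
\[
I_k(1,0)\longrightarrow-2\pi\varepsilon\int_0^\infty Q(r)\,\frac{dr}r\neq0,
\]
and the series $\sum_kI_k(1,0)$ diverges. Even two-sided bounds on $g'$ and $g''$ therefore cannot replace (H1).

\end{document}
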